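\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\I{{\rm I}}
\def\l{\lambda}
\def\L{\Lambda}
\def\g{\gamma}
\def\co{\mathcal{O}}
\def\cg{\mathcal{G}}
\def\cx{\mathcal{X}}
\def\cn{\mathcal{N}}
\def\cv{\mathcal{V}}
\def\ch{\mathcal{H}}
\def\fg{\mathfrak{g}}
\def\fn{\mathfrak{n}}
\def\fu{\mathfrak{u}}
\def\fk{\mathfrak{k}}
\def\fp{\mathfrak{p}}
\def\tr{\operatorname{tr}}
\def\im{\operatorname{im}}
\def\Im{\operatorname{Im}}
\def\diag{\operatorname{diag}}

\begin{document}

\title[Homoclinic and heteroclinic $1+1$ wave maps]{Classification of homoclinic and heteroclinic $1+1$ wave maps into symmetric spaces}
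\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shatah--Strauss and Terng--Uhlenbeck used solitons to construct homoclinic wave maps from $S^1\times\R$ to compact symmetric spaces. We find all wave maps that are asymptotic to a closed geodesic in the energy space. Let $N$ be any compact symmetric space. If the kinetic energy of a finite energy wave map into $N$ has arbitrarily small averages over time intervals of length one, then the map is an explicit multi-soliton, and it converges exponentially to closed geodesics in both time directions. The solutions leaving a given closed geodesic are parametrized by a vector space whose dimension is the Morse index, and the flow on this space is linear. When $N$ has rank one, the same conclusions hold for every smooth wave map with a pointwise limit as $t\to-\infty$. We decide which solutions are homoclinic for spheres, for complex projective spaces, and for regular geodesics of compact Lie groups.
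\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a Riemannian manifold and $S^1=\R/2\pi\Z$. A map $s:S^1\times\R\to N$ is a {\it wave map\/} if it is critical for $\iint(|s_t|^2-|s_x|^2)\,dx\,dt$, that is, if $\nabla_ts_t=\nabla_xs_x$. For a compact group $N\subset U(n)$ the equation reads
\begin{equation}\label{wm}
(s^{-1}s_t)_t=(s^{-1}s_x)_x.
\end{equation}
Put $\xi=\frac{x+t}2$, $\eta=\frac{x-t}2$, $A=s^{-1}s_\xi$ and $B=s^{-1}s_\eta$. Then \eqref{wm} says that the {\it Lax pair\/}
\begin{equation}\label{lax}
\Omega_\l=\frac{1-\l}2\,A\,d\xi+\frac{1-\l^{-1}}2\,B\,d\eta
\end{equation}
is flat for every $\l\in\C^*$ (\cite{Poh,ZM,Uh}).

The stationary wave maps are the closed geodesics $\g:S^1\to N$. The linearized equation at $\g$ is $Y_{tt}=-JY$, where $J=-\nabla_x^2-R(\cdot,\g')\g'$ is the Jacobi operator. Let $\cn_\g$ be the sum of the negative eigenspaces of $J$. Its dimension is the Morse index of $\g$, and the unstable modes are $e^{t\sqrt{-J}}Y$ with $Y\in\cn_\g$.

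Shatah and Strauss \cite{SS} showed that sine-Gordon breathers give wave maps into $S^2$ that are {\it homoclinic\/}: they tend to the same closed geodesic as $t\to\pm\infty$. Terng and Uhlenbeck \cite{TU} obtained homoclinic $2k$-solitons in $SU(2)$ and $S^2$ from B\"acklund transformations. They gave similar constructions for projective spaces and spheres, and indicated how to proceed for other compact symmetric spaces. Dai and Terng \cite{DT} carried the construction over to the Ward equation. These are existence theorems. They do not say whether other solutions leave $\g$, or what becomes of them. For the sine-Gordon and non-linear Schr\"odinger equations, the relation between unstable modes, non-real double points of the Floquet spectrum and homoclinic orbits was developed in \cite{EFM,AH,LM}. That picture is the model for ours.

In this paper we give a classification for every compact symmetric space $N$ and every closed geodesic. By a {\it finite energy\/} wave map we mean a distributional solution with $(s,s_t)\in C(\R,L^2_1\times L^2)$. Consider the condition
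\begin{equation}\label{rest}
\inf_{t_0\in\R}\ \int_{t_0}^{t_0+1}\!\!\int_{S^1}|s_t|^2\,dx\,dt=0.
\end{equation}
It holds if $s$ tends to a stationary solution in the energy space, in either time direction and at any rate. Our main result, Theorem \ref{main}, says the following.
\begin{enumerate}
\item Each $Y\in\cn_\g$ determines an explicit multi-soliton $s_Y$ that leaves $\g$ along the mode $e^{t\sqrt{-J}}Y$. Different $Y$ give different solutions.
\item Each $s_Y$ converges exponentially to a closed geodesic $\g_Y$ as $t\to+\infty$.
\item Every finite energy wave map satisfying \eqref{rest} is one of the $s_Y$.
\end{enumerate}
When $N$ has rank one and $s$ is smooth, \eqref{rest} can be replaced by the existence of a pointwise limit as $t\to-\infty$ (Theorem \ref{rankone}). We do not know whether this is true in higher rank.

We also compute $\g_Y$. For example, let $\g$ be an $m$-fold great circle in $S^d$. Then $Y=\sum_{|j|<m}w_je^{ijx}$ with $w_{-j}=\bar w_j\in\C^{d-1}$, and $\g_Y=\pm\g$. The sign changes once if $w_0\ne0$, and once for each $j>0$ such that $w_j\neq0$ and $w_j\cdot w_j=0$.

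Here is the method. The solutions $s_Y$ come from the dressing construction of \cite{ZM,Uh,TU0}, written in terms of lattices as in \cite{PS}. Periodicity in $x$ places the lattices in affine Springer fibers (\cite{KL}), and the unstable manifold is a product of cells of the kind studied in \cite{GKM}. We give coordinates on these cells in which the flow and the constraint defining $N$ are both linear. For the converse we use the eigenspaces of the monodromy and a rational solution of the Lax equation, as in the theory of harmonic tori (\cite{Hi,BFPP}). The main point is to prove rationality when the data are only in $L^2$. This is done with a trace identity and an estimate for the exterior powers of the monodromy.

The plan of the paper is as follows. Section \ref{s2} derives the spectral consequence of \eqref{rest}. Sections \ref{s3} and \ref{s4} construct the solitons in $U(n)$, and section \ref{s5} shows that there are no other solutions. In section \ref{s6} we pass to symmetric spaces and prove the main theorem. Section \ref{s7} treats pointwise limits in rank one, and section \ref{s8} computes the final geodesic.

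\section{The Lax pair and its monodromy}\label{s2}

Until section \ref{s6} the target is $U(n)$. For a matrix $y$, let $|y|^2=\tr(y^*y)$ and let $\|y\|$ be the operator norm. The norm of $L^p(S^1)$ is $\|\cdot\|_p$. For a finite energy wave map, \eqref{wm} and the Maurer--Cartan equation give
\begin{equation}\label{AB}
A_t-A_x=B_t+B_x=-\tfrac12[A,B].
\end{equation}
So $A(x-t,t)$ and $B(x+t,t)$ are $C^1$ curves in $L^1(S^1)$. Since $[A,B]$ is orthogonal to $A$ and $B$,
\begin{equation}\label{speed}
|A(x,t)|=|A(x+t,0)|,\qquad |B(x,t)|=|B(x-t,0)|
\end{equation}
for almost all $x$. In particular bounded data stay bounded. By Gronwall's inequality in $L^1$, they determine the solution of \eqref{AB} uniquely.

For smooth $s$, the {\it trivialization\/} $E(x,t,\l)$ is the solution of $E^{-1}dE=\Omega_\l$ on $\R^2$ with $E(0,0,\l)=\I$. It is unitary for real $\l$, and $s=s(0,0)E(\cdot,\cdot,-1)$. For a geodesic $e^{xa}$ we have $E=e^{\phi a}$, where
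$$\phi=\kappa(\l)x+\omega(\l)t,\qquad \kappa=\frac{2-\l-\l^{-1}}4,\qquad \omega=\frac{\l^{-1}-\l}4.$$

Write $\Omega_\l=L\,dx+V\,dt$, so that
$$L=\frac{1-\l}4\,A+\frac{1-\l^{-1}}4\,B.$$
At a fixed time, solve $F_x=FL$ with $F(0,\l)=\I$. The {\it monodromy\/} is
$$M(x,\l)=F(x,\l)^{-1}F(x+2\pi,\l)=F(x,\l)^{-1}M(0,\l)F(x,\l).$$
It is holomorphic in $\l\in\C^*$, unitary for real $\l$, and continuous in $(A,B)\in L^1$.

\begin{prop}\label{iso}
For a finite energy wave map, the characteristic polynomial of $M$ does not depend on $t$.
\end{prop}

\begin{proof}
We may take $\l$ real. Mollify $L$ and $V$ in $x$. The curvature $C=L_t-V_x-[L,V]$ of the mollified pair tends to $0$ in $L^1(S^1)$, locally uniformly in $t$. Its monodromy at $x=0$ satisfies
$$M_tM^{-1}=\int_0^{2\pi}FL_tF^{-1}dx=MV(0)M^{-1}-V(0)+O(\|C\|_1).$$
Hence $\partial_t\tr M^k=O(\|C\|_1)$ for each $k$, and we pass to the limit.
\end{proof}

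We say that $s$ {\it has the spectrum of\/} the closed geodesic $e^{xa}$ if $M$ and $e^{2\pi\kappa a}$ have the same characteristic polynomial for all $\l$. The next proof shows that small kinetic energy forces $s$ to be near a geodesic. Quantitative statements of this kind for damped wave maps are in \cite{CKX1,CKX2}.

\begin{prop}\label{slow}
If a finite energy wave map satisfies \eqref{rest}, then it has the spectrum of a closed geodesic $e^{xa}$, and $|A|=|B|=|a|$ almost everywhere.
\end{prop}

\begin{proof}
Let $t_k$ be a minimizing sequence for \eqref{rest}, and put $\alpha_k=A(\cdot,t_k)$, $\beta_k=B(\cdot,t_k)$. On $S^1\times[t_k,t_k+1]$ the $L^2$ norm of $A-B=2s^{-1}s_t$ tends to $0$. So does the $L^1$ norm of $[A,B]=[A-B,B]$. By \eqref{AB},
$$A(x,t_k+t)-\alpha_k(x+t)\to0,\qquad B(x,t_k+t)-\beta_k(x-t)\to0$$
in $L^1(S^1)$, uniformly for $0\le t\le1$. Thus $\epsilon_k(t)=\|\alpha_k(\cdot+2t)-\beta_k\|_1$ satisfies $\int_0^1\epsilon_k\,dt\to0$. For $0\le h\le1$, average the inequality
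$$\|\alpha_k(\cdot+h)-\alpha_k\|_1\le\epsilon_k(t+h/2)+\epsilon_k(t)$$
over $0\le t\le\frac12$. We see that the left side tends to $0$ uniformly for $h\in[0,1]$, and hence uniformly for $h\in[0,2\pi]$. So $\alpha_k$ minus its mean tends to $0$ in $L^1$. The means are bounded, so along a subsequence $\alpha_k$ and $\beta_k$ converge in $L^1$ to the same constant $a$.

Now \eqref{speed} gives $|A|=|B|=|a|$. The monodromy at time $t_k$ tends to $e^{2\pi\kappa a}$, and Proposition \ref{iso} applies. At $\l=-1$ we have $L=s^{-1}s_x$ and $M=\I$, so $e^{2\pi a}=\I$.
\end{proof}

\section{B\"acklund transformations of a closed geodesic}\label{s3}

Fix a closed geodesic $\g(x)=e^{xa}$, and write $a=-iH$. Then $H$ is Hermitian with integer eigenvalues. Let $\mathcal R$ be the finite set of $r\in(0,1)$ such that $rp\in\Z$ for some positive difference $p$ of eigenvalues of $H$. For $r\in\mathcal R$ put
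$$\nu_r=\sqrt{r(1-r)},\qquad z_r=1-2r+2i\nu_r,\qquad b_r(\l)=\frac{\l-z_r}{\l-\bar z_r}\cdot\frac{1-\bar z_r}{1-z_r}.$$
Then $|z_r|=1$, $z_{1-r}=-\bar z_r$, and
\begin{equation}\label{zr}
\kappa(z_r)=r,\qquad i\phi(z_r)=irx+\nu_rt,\qquad b_r(\pm1)=\pm1.
\end{equation}
We use $\zeta=\kappa-r$ as a local coordinate at $z_r$, and write $\co$ for the ring of holomorphic germs there.

Call a matrix function {\it regular\/} at a point if it is holomorphic and invertible there. A {\it lattice\/} at $z_r$ is an $\co$-module lying between $\zeta^l\co^n$ and $\zeta^{-l}\co^n$ for some $l$. We may view it as a subspace of $\cv_r=\zeta^{-l}\co^n/\zeta^l\co^n$. Let $\cg$ be the group of rational matrix functions $g$ that are regular on $\C\cup\{\infty\}$ away from the points $z_r,\bar z_r$ and satisfy
$$g(\bar\l)^*g(\l)=\I,\qquad g(1)=\I.$$
The first equation is the {\it reality condition\/}. The following lemma is a standard factorization (cf.\ \cite{PS,Uh}).

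\begin{lem}\label{fact}
For each family of lattices $\L=(\L_r)_{r\in\mathcal R}$ there is a unique $g_\L\in\cg$ with $g_\L\co^n=\L_r$ at every $z_r$. For fixed $l$, the map $\L\mapsto g_\L$ is the restriction of a real analytic map from the product of the Grassmannians of the $\cv_r$ to a finite dimensional space of rational functions with poles among the $z_r,\bar z_r$.
\end{lem}

\begin{proof}
If $g_1$ and $g_2$ give the same lattices, then $g_1^{-1}g_2$ is regular at each $z_r$. By the reality condition it is regular everywhere, so it equals $\I$.

Let $b=\prod b_r$. To prove existence we may multiply by $b^l$ and assume that all $\L_r\subset\co^n$. If $\L_r\neq\co^n$, the values at $z_r$ of its elements form a proper subspace of $\C^n$. Let $\varpi$ be the Hermitian projection onto this subspace, and let $f=\varpi+b_r\varpi^\perp\in\cg$. The lattices $f^{-1}\L$ again lie in $\co^n$ and have smaller total codimension. Existence follows by induction.

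Let $\ch$ be the $\C^n$-valued Hardy space of the upper half plane, and let $\Theta=b^lg_\L$. Then $\Theta\ch$ consists of the functions with germ in $b^l\L_r$ at each $z_r$. Multiplication by $b^{-l}$ identifies the space of rational functions $\ch\ominus b^{2l}\ch$ with $\bigoplus\cv_r$. Under this identification, $\ch\ominus\Theta\ch$ is the orthogonal complement of $\bigoplus\L_r$. Its reproducing kernel is $\frac{i}{2\pi}\frac{\I-\Theta(\l)\Theta(\mu)^*}{\l-\bar\mu}$. Take an orthonormal basis $f_j$ of this complement and set $\mu=1$ to get
\begin{equation}\label{explicit}
g_\L(\l)=b(\l)^{-l}\Big(\I+2\pi i(\l-1)\sum_jf_j(\l)f_j(1)^*\Big).
\end{equation}
The right side is an affine function of the orthogonal projection onto $\bigoplus\L_r$.
\end{proof}

By uniqueness,
\begin{equation}\label{equiv}
g_{f\L}=fg_\L\quad(f\in\cg),\qquad g_{k\L}=kg_\L k^{-1}\quad(k\in U(n)).
\end{equation}
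The factors $\varpi+b_r\varpi^\perp$ are, up to normalization, the simple elements of \cite{TU0,TU}. So the next proposition describes iterated B\"acklund transformations of $\g$.

\begin{prop}\label{dress}
Let $g(x,t,\cdot)=g_{e^{i\phi H}\L}$. Then
$$s_\L(x,t)=\g(x)\,g(x,t,-1)$$
is a smooth wave map on $\R^2$ with trivialization $E=g_\L^{-1}e^{\phi a}g$. The rational function $P=g^{-1}ag$ satisfies $A=P|_{\l=\infty}$, $B=P|_{\l=0}$ and
\begin{equation}\label{ode}
P_x=\Big[P,\ \frac{1-\l}4\,P|_{\l=\infty}+\frac{1-\l^{-1}}4\,P|_{\l=0}\Big].
\end{equation}
\end{prop}

\begin{proof}
Smoothness follows from Lemma \ref{fact}. Define $E$ by the stated formula. It preserves $\co^n$ at each $z_r$ and satisfies the reality condition, so it is regular on $\C^*$. Hence
$$E^{-1}E_\xi=\frac{1-\l}2P+g^{-1}g_\xi$$
is holomorphic on $\C$. It has at most a simple pole at $\infty$ and vanishes at $\l=1$, so it equals $\frac{1-\l}2P|_{\l=\infty}$. In the same way $E^{-1}E_\eta=\frac{1-\l^{-1}}2P|_{\l=0}$. Thus $E^{-1}dE$ has the form \eqref{lax}, and $s_\L=g_\L(-1)E(\cdot,\cdot,-1)$ is a wave map. Finally, $P=E^{-1}P(0,0,\l)E$ gives \eqref{ode}.
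\end{proof}

Call $\L$ {\it periodic\/} if $e^{2\pi i\kappa H}\L=\L$. Then $s_\L$ has period $2\pi$ in $x$. The semisimple and unipotent parts of $e^{2\pi i\kappa H}$ on $\cv_r$ are $e^{2\pi irH}$ and $e^{2\pi i\zeta H}$. So $\L$ is periodic if and only if
\begin{equation}\label{per}
e^{2\pi irH}\L_r=\L_r\quad\text{and}\quad\zeta H\L_r\subset\L_r\qquad\text{for all }r.
\end{equation}
In this case $(\phi-\phi(z_r))H$ preserves $\L_r$, and \eqref{zr} gives
\begin{equation}\label{flow}
e^{i\phi H}\L_r=w_r^H\L_r,\qquad w_r=e^{irx+\nu_rt}.
\end{equation}

The map $w\mapsto w^H\L_r$ extends holomorphically from $\C^*$ to $\C P^1$. Let $\L_r^-$ and $\L_r^+$ be its values at $0$ and $\infty$. They are $H$-invariant lattices. If vectors are decomposed according to the eigenvalues of $H$, then $\L_r^-$ is spanned by the lowest non-zero components of the elements of $\L_r$, and $\L_r^+$ by the highest ones. By \eqref{equiv}, $g_{\L^\pm}$ commutes with $H$. By Lemma \ref{fact}, $g(x,t,\cdot)$ is a real analytic function of $(w_r)\in(\C P^1)^{\mathcal R}$. We have proved:

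\begin{prop}\label{limits}
If $\L$ is periodic, then $s_\L(\cdot,t)$ converges to $\g\,g_{\L^\pm}(-1)$ as $t\to\pm\infty$, exponentially and with all derivatives. The matrices $g_{\L^\pm}(-1)$ commute with $a$.
\end{prop}

\section{The unstable manifold of a closed geodesic}\label{s4}

Let
$$\fg_p=\{X\in gl(n,\C)\mid [H,X]=pX\},\qquad \fn=\bigoplus_{p>0}\fg_p,\qquad \fn_r=\bigoplus_{p>0,\ rp\in\Z}\fg_p.$$
For $X=\sum X_p\in\fn$, there is a unique $h_X(\zeta)\in\I+\fn$ with
\begin{equation}\label{hX}
h_X^{-1}Hh_X=H+X/\zeta.
\end{equation}
Solving degree by degree gives the finite sum
\begin{equation}\label{hsum}
h_X=\I+\sum_{k\ge1}\zeta^{-k}\sum_{p_1,\dots,p_k>0}\frac{X_{p_1}\cdots X_{p_k}}{p_1(p_1+p_2)\cdots(p_1+\cdots+p_k)}.
\end{equation}

\begin{lem}\label{cell}
The map $X\mapsto h_X\co^n$ is a bijection from $\fn_r$ to the set of lattices $\L_r$ that satisfy \eqref{per} and $\L_r^-=\co^n$.
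\end{lem}

\begin{proof}
First, $\L_r^-=\co^n$ if and only if $\L_r=h\co^n$ for a meromorphic germ $h$ with values in $\I+\fn$. Indeed, such an $h$ does not change lowest components. Conversely, suppose $\L_r^-=\co^n$. For each $v$ in an eigenbasis of $H$, let $hv$ be an element of $\L_r$ with lowest component $v$. Subtracting lowest components one at a time shows that $\L_r=h\co^n$.

For such a lattice, $\zeta H\L_r\subset\L_r$ means that $h^{-1}Hh=H+W/\zeta$ with $W$ holomorphic and $\fn$-valued. We look for a holomorphic $u$ with values in $\I+\fn$ and a constant $X\in\fn$ such that $(\zeta H+W)u=u(\zeta H+X)$. In degree $p$ this reads
$$X_p-p\zeta u_p=W_p+\sum_{0<q<p}(W_qu_{p-q}-u_{p-q}X_q),$$
which determines $X_p$ and $u_p$ inductively. Then $hu=h_X$, so $\L_r=h_X\co^n$.

If $h_X\co^n=h_{X'}\co^n$, then $h_X^{-1}h_{X'}$ is a polynomial in $1/\zeta$ with constant term $\I$ and is holomorphic at $0$. So it equals $\I$, and $X=X'$. Finally, $kh_X\co^n=h_{kXk^{-1}}\co^n$ for every invertible constant $k$ commuting with $H$. Hence the first condition in \eqref{per} holds exactly when $X\in\fn_r$.
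\end{proof}

Let $\cx=\prod_{r\in\mathcal R}\fn_r$. For $X=(X_r)\in\cx$, write $g_X$ and $s_X$ for the loop and the wave map given by the lattices $h_{X_r}\co^n$. Let $X_{r,p}$ be the $\fg_p$-component of $X_r$, and define
$$X(x,t)_r=\sum_pe^{p(irx+\nu_rt)}X_{r,p},\qquad y_X=\sum_{r,p}\frac{X_{r,p}-X_{r,p}^*}{2p\nu_r^2}.$$

For a variation field $\g y$, the linearization of \eqref{wm} is $y_{tt}=y_{xx}+[a,y_x]$. So $J$ acts on $e^{ijx}\fg_p$ as $j(j-p)$. For $p>0$ this is negative exactly when $j=rp$ with $0<r<1$, and then it equals $-p^2\nu_r^2$. Therefore
\begin{equation}\label{modes}
X\mapsto Y_X,\qquad Y_X(x)=\g(x)\,y_{X(x,0)},
\end{equation}
is a real linear isomorphism from $\cx$ to $\cn_\g$, and $Y_{X(0,t)}=e^{t\sqrt{-J}}Y_X$.

\begin{thm}\label{unstable}
With this notation:
\begin{enumerate}
\item $s_X(x,t)=\g(x)\,g_{X(x,t)}(-1)$. The map $X\mapsto g_X$ is real analytic, and $g_X(-1)=\I+y_X+O(|X|^2)$.
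\item The map $X\mapsto s_X$ is injective.
\item If $\L$ is periodic, then $s_\L=c\,s_X$ for some $c\in U(n)$ and $X\in\cx$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The formula and the analyticity follow from \eqref{flow} and Lemma \ref{fact}. Let $\dot g$ be the derivative of $g_{\epsilon X}$ at $\epsilon=0$. It is rational, $\dot g(1)=0$, and $\dot g(\bar\l)^*=-\dot g(\l)$. Since $g_{\epsilon X}^{-1}h_{\epsilon X_r}$ is holomorphic at $z_r$, so is $\dot g-\zeta^{-1}\sum_pX_{r,p}/p$. Hence $\dot g(\l)=f(\l)-f(\bar\l)^*$, where
$$f(\l)=\sum_{r,p}\frac{\l-1}{(\l-z_r)(z_r-1)\kappa'(z_r)}\,\frac{X_{r,p}}p.$$
At $\l=-1$ the first fraction equals $-8(z_r-z_r^{-1})^{-2}=1/(2\nu_r^2)$.

(2) If $s_X=s_{X'}$, the trivializations agree. So
$$g_{X'}g_X^{-1}=e^{\phi a}\,g_{X'(x,t)}\,g_{X(x,t)}^{-1}\,e^{-\phi a}.$$
For real $\l$ the matrix $e^{\phi a}$ is unitary, so the right side tends to $\I$ as $t\to-\infty$. Thus $g_X=g_{X'}$, and $X=X'$ by Lemma \ref{cell}.

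(3) The loop $f=g_{\L^-}$ commutes with $H$. So $f^{-1}\L$ is periodic, and $(f^{-1}\L)^-_r=\co^n$. By Lemma \ref{cell} and \eqref{equiv}, $f(-1)^{-1}s_\L=s_{f^{-1}\L}=s_X$ for some $X$.
\end{proof}

\section{Wave maps with the spectrum of a closed geodesic}\label{s5}

The energy of $s$ is $\frac14(\|A\|_2^2+\|B\|_2^2)$. We show next that, among the wave maps with the spectrum of a given closed geodesic, only solitons can have the least energy.

\begin{thm}\label{rigid}
Let $s$ be a finite energy wave map into $U(n)$ with the spectrum of a closed geodesic $e^{xa}$. Then $\|A\|_2^2\ge2\pi|a|^2$ and $\|B\|_2^2\ge2\pi|a|^2$. If both are equalities, then $s=c\,s_X$, where $c\in U(n)$ and $s_X$ is constructed from $e^{xa'}$ for some $a'$ conjugate to $a$.
\end{thm}

\begin{proof}
We work at $t=0$. Let $m_1>m_2>\cdots$ be the distinct eigenvalues of $H=ia$. Put
$$\mu_j=e^{-2\pi i\kappa m_j},\qquad \Pi_j(x,\l)=\prod_{k\neq j}\frac{M-\mu_k}{\mu_j-\mu_k},\qquad P=-i\sum_jm_j\Pi_j.$$
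These are meromorphic in $\l\in\C^*$. For real $\l$ outside a discrete set, the $\Pi_j$ are the Hermitian projections onto the eigenspaces of the unitary matrix $M$. So they have no real poles, and $P$ is unitarily conjugate to $a$ for all real $\l\ne0$. By analytic continuation the $\Pi_j$ are complementary projections, and
\begin{equation}\label{Pid}
M=e^{2\pi\kappa P},\qquad P(x,\bar\l)^*=-P(x,\l),\qquad P=F^{-1}P(0,\l)F.
\end{equation}
At a pole, $\kappa(m_j-m_k)\in\Z$ for some $j\ne k$. A non-real $\l$ with real $\kappa$ has $|\l|=1$ and $0<\kappa<1$. So the only possible poles are the $z_r$ and $\bar z_r$.

\smallskip\noindent{\bf (1) A trace identity.}
Let a prime denote $\partial/\partial\l$. At $x=0$ we have $M'M^{-1}=\int_0^{2\pi}FL'F^{-1}dx$. We also have $M'M^{-1}=\int_0^1e^{uS}S'e^{-uS}du$ with $S=2\pi\kappa P$. Multiply both expressions by $P(0,\l)$ and take traces. Since $\tr P^2=-|a|^2$ is constant, we get for real $\l$
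$$\int_0^{2\pi}\langle P,\,A-\l^{-2}B\rangle\,dx=2\pi(1-\l^{-2})|a|^2.$$
Here $|P|=|a|$. So along the real axis
$$\lim_{\l\to\infty}\|P-A\|_2^2=\|A\|_2^2-2\pi|a|^2,\qquad \lim_{\l\to0}\|P-B\|_2^2=\|B\|_2^2-2\pi|a|^2.$$
This proves the inequalities. From now on assume that they are equalities. Then $A$ and $B$ are the $L^2$ limits of $P$. In particular $A(x)$ and $B(x)$ are conjugate to $a$ for almost all $x$.

\smallskip\noindent{\bf (2) $P$ is rational in $\l$.}
Fix $x$ and $j$. Let $\Pi=\Pi_1+\cdots+\Pi_j$, and let $k$ be its rank. For a matrix $y$, let $y^{(k)}$ be the induced derivation of $\wedge^k\C^n$. Let $q_0$ be the largest eigenvalue of $H^{(k)}$. Lagrange interpolation gives
\begin{equation}\label{lagr}
\wedge^k\Pi=\prod_{q<q_0}\frac{\wedge^kM-e^{-2\pi i\kappa q}}{e^{-2\pi i\kappa q_0}-e^{-2\pi i\kappa q}},
\end{equation}
where $q$ runs over the other eigenvalues of $H^{(k)}$.

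Suppose $|\l|\ge1$ and $\Im\kappa\ge0$. Write $L=\kappa A+\frac{1-\l^{-1}}4(B-A)$. The second term is bounded, and the Hermitian part of the first is conjugate to $(\Im\kappa)H$. So the Hermitian part of $L^{(k)}$ is at most $q_0\Im\kappa+O(1)$. Since $(\wedge^kF)_x=(\wedge^kF)L^{(k)}$,
$$\|\wedge^kM\|\le Ce^{2\pi q_0\Im\kappa}=C\,|e^{-2\pi i\kappa q_0}|.$$
Each factor in \eqref{lagr} therefore has norm at most $(C+1)/|1-e^{2\pi i\kappa(q_0-q)}|$.

Let $D$ be a common multiple of the integers $q_0-q$. For large integers $\ell$, the equation $|\kappa|=(\ell+\frac12)/D$ defines a closed curve around $\l=\infty$, and these curves shrink to $\infty$. On them $\kappa$ has distance at least $1/(2D)$ from $\frac1D\Z$. So $\wedge^k\Pi$ is bounded, uniformly in $\ell$, on the halves of the curves where $\Im\kappa\ge0$. The same is true of $\Pi$, because
$$\tr(\Pi y)=\tr\big((\wedge^k\Pi)\,y^{(k)}\big)\quad\text{for all }y.$$
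The relation $\Pi(\bar\l)^*=\Pi(\l)$ bounds $\Pi$ on the other halves. By the maximum principle, the singularity of $\Pi$ at $\infty$ is removable. Exchanging $A$ with $B$ and $\l$ with $\l^{-1}$ gives the same at $0$.

So $P(x,\cdot)$ is rational. By step (1), $P(x,\infty)=A(x)$ and $P(x,0)=B(x)$ almost everywhere. By \eqref{Pid} the orders of the poles do not depend on $x$. Thus $P$ is an absolutely continuous curve in a finite dimensional space of rational functions, and it solves \eqref{ode}.

\smallskip\noindent{\bf (3) The lattices.}
At $z_r$, the lattice $\L'_r=\sum_j\Pi_j(0,\cdot)\co^n$ is invariant under $P(0,\cdot)$. Put $g=g_{\L'}^{-1}$. Then $gP(0,\cdot)g^{-1}$ is holomorphic at each $z_r$. By the reality condition it is holomorphic everywhere, so it equals the constant $a'=P(0,1)$. Let $\L_r=g\co^n$. Since $e^{2\pi\kappa a'}g=gM(0,\cdot)$, the family $\L$ is periodic for the geodesic $e^{xa'}$.

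Apply Proposition \ref{dress} to $\L$ and $a'$. It gives a solution of \eqref{ode} whose value at $x=0$ is $g^{-1}a'g=P(0,\cdot)$. Equation \eqref{ode} is a quadratic ordinary differential equation in a finite dimensional space, so this solution is $P$. Hence $s$ and $s_\L$ have the same bounded data $(A,B)$ at $t=0$, and therefore the same $(A,B)$ for all $t$. So $s$ is a left translate of $s_\L$, and Theorem \ref{unstable}(3) finishes the proof.
\end{proof}

Together with Proposition \ref{slow}, this gives:

\begin{cor}\label{Un}
Every finite energy wave map into $U(n)$ that satisfies \eqref{rest} has the form $c\,s_X$.
\end{cor}

\section{Wave maps into compact groups and symmetric spaces}\label{s6}

Let $U\subset U(n)$ be a closed connected subgroup with Lie algebra $\fu$ and complexification $G\subset GL(n,\C)$. Assume $a\in\fu$, and let $\cx_U$ be the set of $X\in\cx$ with all $X_r\in\fu_\C$.

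For $X\in\fn$, equation \eqref{hX} shows that $h(u)=e^{uH}h_Xe^{-uH}$ solves
\begin{equation}\label{path}
h^{-1}\frac{dh}{du}=\zeta^{-1}e^{uH}Xe^{-uH},\qquad h(-\infty)=\I.
\end{equation}
This problem has only one solution. It follows that $h_X\in G$ when $X\in\fu_\C$, and that the construction of $h_X$ commutes with homomorphisms of $G$.

\begin{prop}\label{group}
The map $s_X$ takes values in $U$ if and only if $X\in\cx_U$. In that case $g_X$ takes values in $G$.
\end{prop}

\begin{proof}
By a theorem of Mostow \cite{Mo}, $U$ is the stabilizer of a vector $v_0$ in a finite dimensional real representation of $U(n)$. Complexify the representation. Then $G$ fixes $v_0$, and the annihilator of $v_0$ in $gl(n,\C)$ is $\fu_\C$.

Let $X\in\cx_U$. The rational function $g_X^{-1}v_0=(g_X^{-1}h_{X_r})v_0$ is holomorphic at each $z_r$ and is real on the real axis. So it is the constant $v_0$. Thus $g_X(\l)\in U$ for real $\l$, and $g_X(\l)\in G$ wherever $g_X$ is regular. The same applies to $X(x,t)$, so $s_X$ takes values in $U$.

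Conversely, suppose $s_X$ takes values in $U$. Then so does its trivialization $E$ for real $\l$. Let $t\to-\infty$ in $g_X=e^{\phi a}g_{X(x,t)}E^{-1}$ to see that $g_X(\l)\in U$ for real $\l$. Hence $h_{X_r}^{-1}v_0=(h_{X_r}^{-1}g_X)v_0$ is holomorphic at $\zeta=0$. It is a polynomial in $1/\zeta$ with constant term $v_0$, so it equals $v_0$. Now \eqref{hX} gives $X_rv_0=0$.
\end{proof}

Let $\sigma$ be an involution of $U$, extended holomorphically to $G$. We use the same letter for its differential. Let $\fu=\fk+\fp$ be the decomposition into $\pm1$ eigenspaces, and assume $a\in\fp$. For $k\in U$ and $X\in\cx_U$ define
$$k^\dagger=\sigma(k)^{-1},\qquad (X^\dagger)_r=\sigma(X_{1-r}^*).$$
Since $\sigma(H)=-H$, the map $X\mapsto X^\dagger$ is a real linear involution of $\cx_U$.

\begin{prop}\label{dagger}
$(s_X)^\dagger=s_{X^\dagger}$.
\end{prop}

\begin{proof}
Fix $(x,t)$, let $g=g_{X(x,t)}$, and put
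$$\hat g(\l)=\g(x)^{-1}\,\sigma\big(g(-\l)g(-1)^{-1}\big)\,\g(x).$$
Then $\hat g\in\cg$ and $\g(x)\hat g(-1)=s_X(x,t)^\dagger$. We compute the lattice of $\hat g$ at $z_r$.

The antiholomorphic automorphism $\rho(k)=\sigma((k^*)^{-1})$ of $G$ fixes $H$, and $\sigma(g(-\l))=\rho(g(-\bar\l))$. If $\l$ is near $z_r$ with coordinate $\zeta$, then $-\bar\l$ is near $z_{1-r}$ with coordinate $-\bar\zeta$. Let $W=X(x,t)_{1-r}$. By \eqref{path},
$$\rho\big(h_W(-\bar\zeta)\big)=h_{\sigma(W^*)}(\zeta).$$
So the lattice of $\hat g$ at $z_r$ is $h_{W'}\co^n$, where $W'=e^{ixH}\sigma(W^*)e^{-ixH}$. The $\fg_p$-component of $W'$ is
$$e^{ipx}\,e^{p(-i(1-r)x+\nu_rt)}\,\sigma(X_{1-r,p}^*)=e^{p(irx+\nu_rt)}X^\dagger_{r,p}.$$
Hence $\hat g=g_{X^\dagger(x,t)}$.
\end{proof}

We recall some facts about symmetric spaces (cf.\ \cite{He}). Let $N$ be a compact connected symmetric space and $o\in N$. Write $N=U/K$, where $K$ is the stabilizer of $o$ and lies between the fixed group of an involution $\sigma$ and its identity component. For instance, $U$ may be the identity component of the isometry group. The {\it Cartan map\/} $\iota(k\cdot o)=k\sigma(k)^{-1}$ is a finite covering of the component $N_\sigma$ of $\{k\in U\mid k^\dagger=k\}$ that contains $\I$. The submanifold $N_\sigma$ is totally geodesic, and $\iota$ preserves the connections. So $s$ is a wave map if and only if $\iota\circ s$ is one, and $d\iota$ intertwines the Jacobi operators.

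\begin{thm}\label{main}
Let $N$ be a compact connected symmetric space. For each closed geodesic $\g:S^1\to N$, possibly constant, there is a real analytic map $\Gamma:S^1\times\cn_\g\to N$ with
$$\Gamma(x,0)=\g(x),\qquad \frac{d}{d\epsilon}\Big|_{\epsilon=0}\Gamma(x,\epsilon Y)=Y(x),$$
such that the maps
$$s_Y(x,t)=\Gamma\big(x,\,e^{t\sqrt{-J}}Y\big),\qquad Y\in\cn_\g,$$
have the following properties.
\begin{enumerate}
\item They are pairwise distinct wave maps, and they converge to $\g$ as $t\to-\infty$.
\item As $t\to+\infty$, $s_Y$ converges to a closed geodesic $\g_Y$, which is an orbit of the one-parameter group of transvections along $\g$. Both limits are attained exponentially and with all derivatives.
\item Every finite energy wave map $S^1\times\R\to N$ that satisfies \eqref{rest} equals $s_Y$ for exactly one pair $(\g,Y)$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $o=\g(0)$. Then $\g(x)=e^{xa/2}\cdot o$ and $\iota(\g(x))=e^{xa}$ with $a\in\fp$. We apply section \ref{s4} to $e^{xa}$. Separating Fourier modes and the spaces $\fg_p$ shows that $Y_X$ is tangent to $U$ exactly when $X\in\cx_U$. Differentiate $(s_{\epsilon X})^\dagger=s_{\epsilon X^\dagger}$ at $\epsilon=0$. We see that $Y_X$ is tangent to $N_\sigma$ exactly when, in addition, $X=X^\dagger$. So \eqref{modes} identifies $\cn_\g$ with
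$$\cx_\sigma=\{X\in\cx_U\mid X^\dagger=X\}.$$
By Propositions \ref{group} and \ref{dagger} and Theorem \ref{unstable}(2), $s_X$ takes values in $N_\sigma$ exactly when $X\in\cx_\sigma$.

Since $\cx_\sigma$ is contractible, the map $(x,X)\mapsto s_X(x,0)$ has a unique lift $\Gamma$ to $N$ with $\Gamma(\cdot,0)=\g$. We have $s_X(x,t)=s_{X(0,t)}(x,0)$, so $\iota\circ s_Y=s_X$. The properties of $\Gamma$ and statement (1) follow from Theorem \ref{unstable}.

By Proposition \ref{limits}, $s_X\to e^{xa}c$ as $t\to+\infty$, where $c$ commutes with $a$. Since $\partial_ts_Y$ decays exponentially, the lift $s_Y$ also converges, to a closed geodesic $\g_Y$. Let $q=\g_Y(0)$. Then
$$\iota(e^{xa/2}\cdot q)=e^{xa/2}\,c\,e^{xa/2}=\iota(\g_Y(x)),$$
so $\g_Y(x)=e^{xa/2}\cdot q$. This proves (2).

Let $s$ satisfy \eqref{rest}. Apply Corollary \ref{Un} to $\iota\circ s$, with any base point. It shows that $s_t$ decays exponentially and that $s$ converges to a closed geodesic $\g$ as $t\to-\infty$. Now use the Cartan map based at $\g(0)$. Again $\iota\circ s=c\,s_X$. Comparing limits at $-\infty$ shows that $c=\I$ and that $s_X$ is constructed from $\iota\circ\g$. So $X\in\cx_\sigma$. The maps $s$ and $s_Y$ are lifts of $s_X$ with the same limit, hence they are equal. Uniqueness of $(\g,Y)$ follows from (1).
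\end{proof}

Statement (3) applies also to $s_Y(x,-t)$. So $s_Y$ arrives at $\g_Y$ along a stable mode, and the union of the unstable manifolds of all closed geodesics equals the union of their stable manifolds.

\section{Wave maps into symmetric spaces of rank one}\label{s7}

A pointwise limit does not obviously give \eqref{rest}, since energy could move to higher and higher frequencies. We rule this out in rank one. The idea of developing a rescaled path into hyperbolic space and comparing it with a tree comes from Hambly and Lyons \cite{HL}.

We need three facts about an entire function $f\not\equiv0$ of exponential type $\tau$ with $|f|\le1$ on $\R$ (\cite[Chapters 6, 7, 11]{Bo}).
\begin{enumerate}
\item[(a)] (Bernstein) $|f'|\le\tau$ on $\R$.
\item[(b)] $\tau=\max(\tau_+,\tau_-)$, where $\tau_\pm=\limsup_{y\to\infty}y^{-1}\log|f(\pm iy)|$.
\item[(c)] (Ahlfors--Heins) These upper limits are limits if $y$ avoids a set of finite logarithmic length.
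\end{enumerate}

\begin{thm}\label{rankone}
Let $N$ be a compact symmetric space of rank one and dimension at least two. Let $s:S^1\times\R\to N$ be a smooth wave map such that $\g(x)=\lim_{t\to-\infty}s(x,t)$ exists for every $x$. Then $\g$ is a closed geodesic, and $s=s_Y$ for some $Y\in\cn_\g$.
\end{thm}

\begin{proof}
Compose with the Cartan map based at $\g(0)$, and use the coordinates $(\xi,\eta)$. By \eqref{speed}, $|A|$ is a $\pi$-periodic function of $\xi$ alone, and $|B|$ is one of $\eta$ alone. So $s$ is Lipschitz, and $s(\xi,\eta+2\pi j)\to\g(\xi+\eta)$ locally uniformly as $j\to\infty$. The derivatives converge weak-$*$, both in the plane and along each characteristic line. Passing to the limit in \eqref{wm} gives $\g(x)=e^{xa}$.

Let
$$T_\eta(\xi_1,\xi_2)=E(\xi_1,\eta,\l)^{-1}E(\xi_2,\eta,\l).$$
This function of $\l$ is entire, of exponential type, unitary on $\R$, and equal to $\I$ at $\l=1$. The analogous transport in the $\eta$ direction is regular at $\l=\infty$. Solutions of a linear ordinary differential equation converge when the coefficients are bounded and converge weak-$*$. So
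\begin{equation}\label{Tlim}
T_{2\pi j}(\xi_1,\xi_2)\to\exp\Big(\frac{1-\l}2(\xi_2-\xi_1)a\Big),
\end{equation}
and similarly in the $\eta$ direction. The monodromy is the product of a transport in the $\xi$ direction and one in the $\eta$ direction, each over an interval of length $\pi$. Hence $s$ has the spectrum of $\g$. By Theorems \ref{rigid} and \ref{main}, it is enough to prove $|A|=|B|=|a|$.

If $a=0$, then $M\equiv\I$. So $T_\eta(\xi,\xi+\pi)$ is regular at $\infty$, and therefore equals $\I$. At $\l=-1$ this says $s(x+\pi,t+\pi)=s(x,t)$, so $s$ equals its constant limit.

Assume $a\ne0$. We treat $A$; the proof for $B$ is the same, using $\l^{-1}$ and the translates $s(\xi-2\pi j,\eta)$. Weak convergence gives $|A|\ge|a|$ everywhere. The identity component $K_0$ of $K$ is transitive on the spheres of $\fp$. So $\|A\|/\|a\|=|A|/|a|$, and it remains to prove
\begin{equation}\label{len}
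\int_0^\pi\|A\|\,d\xi\le\pi\|a\|.
\end{equation}

Let $\tau(\xi_1,\xi_2)$ be the exponential type of $T_\eta(\xi_1,\xi_2)$. Changing $\eta$ multiplies $T_\eta$ by factors regular at $\infty$, so $\tau$ does not depend on $\eta$. It is symmetric by the reality condition, and it satisfies the triangle inequality. For $\xi_1<\xi_2$, fact (a) at $\l=1$ and Gronwall's inequality give
\begin{equation}\label{bern}
\frac12\Big\|\int_{\xi_1}^{\xi_2}A(\xi,0)\,d\xi\Big\|\le\tau(\xi_1,\xi_2)\le\frac12\int_{\xi_1}^{\xi_2}\|A\|\,d\xi.
\end{equation}
If $\tau(\xi_1,\xi_2)=0$, then (a) gives $T_\eta(\xi_1,\xi_2)\equiv\I$ for all $\eta$, contrary to \eqref{Tlim}. So $\tau$ is a continuous metric on $\R$.

Write $s(\xi,0)=k\sigma(k)^{-1}$ with $\beta=k^{-1}k_\xi\in\fp$. Then $A=2\sigma(k)\beta\sigma(k)^{-1}$, and $\Psi=E\sigma(k)$ satisfies $\Psi^{-1}\Psi_\xi=-\l\beta$. For $\l=iy$, the curve $\Psi(0)^{-1}\Psi(\xi)$ therefore lies in the group $\exp(i\fp)K_0$. It projects to a curve $c_y$ in the non-compact dual of $N$. For $v\in\fp$, $\log\|e^{iv}\|$ is a fixed positive multiple of $|v|$. After scaling the metric of the dual, we get
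$$\log\|T_0(\xi_1,\xi_2)(\pm iy)\|={\rm dist}\big(c_y(\xi_1),c_y(\xi_2)\big).$$
The two signs give the same value because $T_0(\xi_1,\xi_2)(-iy)^*=T_0(\xi_2,\xi_1)(iy)$.

The curvature of the dual is bounded above by a negative constant, so the dual is Gromov hyperbolic. Thus the distances between any four points satisfy
$$d_{12}+d_{34}\le\max(d_{13}+d_{24},\ d_{14}+d_{23})+C.$$
Apply this to four points of $c_y$, divide by $y$, and use (b) and (c). We find that $\tau$ satisfies the same inequality with $C=0$. So $(\R,\tau)$ embeds isometrically in an $\R$-tree (\cite[Chapter 2]{Ch}). An injective path in an $\R$-tree runs monotonically along a geodesic, so $\tau$ is additive on adjacent intervals. Applying \eqref{bern} to fine partitions gives
$$\tau(0,j\pi)=\frac j2\int_0^\pi\|A\|\,d\xi.$$

On the other hand, $T_0(0,j\pi)$ differs from $M^j$ by a factor regular at $\infty$. The eigenvalues of $M$ have modulus at most $e^{2\pi|\kappa|\|a\|}$. Use the Cayley--Hamilton theorem to express $M^j$ in terms of $\I,M,\dots,M^{n-1}$. This gives $\tau(0,j\pi)\le\frac{j\pi}2\|a\|+n\,\tau(0,\pi)$. Letting $j\to\infty$ proves \eqref{len}.
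\end{proof}

\section{Homoclinic and heteroclinic wave maps}\label{s8}

Write $\lim_{t\to+\infty}s_X=e^{xa}c_X$. We compute $c_X$. For a group target we parametrize the solutions by $\cx_U$, as in Proposition \ref{group}.

\begin{prop}\label{sign}
Let $X\in\cx_U$. Let $\psi$ be a unitary representation of $U$ in which the largest eigenvalue of $\psi(H)$ is simple, with unit eigenvector $v$. Let $\delta_r$ be the degree of $v^*\psi(h_{X_r})$ as a polynomial in $1/\zeta$. Then
$$\psi(c_X)v=(-1)^{\sum_r\delta_r}v.$$
\end{prop}

\begin{proof}
The lattice $\L_r$ of the loop $\psi(g_X)$ is spanned by the columns of $\psi(h_{X_r})$. As in Proposition \ref{limits}, $\psi(c_X)=g_{\L^+}(-1)$. Since $\L_r^+$ is spanned by highest components, its part along $v$ is $(v^*\L_r)v=\zeta^{-\delta_r}\co v$. So $g_{\L^+}$ acts on $v$ by $\prod b_r^{-\delta_r}$, and $b_r(-1)=-1$.
\end{proof}

For $U=SU(2)$ and $H=\diag(m,-m)$ we have $\cx_U=\C^{2m-1}$. If $k$ of the coordinates of $X$ are non-zero, then $c_X=(-1)^k\I$. This is the parity rule found in \cite{TU}, now valid on the whole unstable manifold.

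Call $\g(x)=e^{xa}$ {\it regular\/} if the centralizer of $a$ in $U$ is a maximal torus. Then $c_X$ lies in this torus. Proposition \ref{sign} applies to every irreducible representation, so it determines $c_X$ for every $X$, and $c_X^2=\I$. Call a root $\alpha$ positive if $\alpha(H)>0$, and let $\alpha^\vee$ be its coroot. The roots with $r\alpha(H)\in\Z$ form the root system $\Delta_r$ of $G_r$, the identity component of the centralizer of $e^{2\pi irH}$ in $G$.

\begin{thm}\label{generic}
Let $\g$ be regular. Suppose that each $X_r$ has a non-zero component along every simple root of $\Delta_r$. This holds on an open dense subset of $\cx_U$. Then
$$c_X=\exp\Big(\pi i\sum_{\alpha>0}(\alpha(H)-1)\,\alpha^\vee\Big).$$
If $U$ is simple with Coxeter number $\ell$, the final geodesic is $\varepsilon\,\g(x+\ell\pi)$, where $\varepsilon$ is the central element $\exp(\pi i\sum_{\alpha>0}\alpha^\vee)$.
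\end{thm}

\begin{proof}
Let $\psi$ be irreducible with highest weight $\chi$. The vector $v$ generates an irreducible $G_r$-module. Define the depth of a weight as the number of simple roots of $\Delta_r$ that are subtracted from $\chi$ to reach it. The lowest weight has depth $k_r=\sum_{\alpha\in\Delta_r,\,\alpha>0}\chi(\alpha^\vee)$. We claim that $\delta_r=k_r$.

Let $w(\zeta)=\psi(h_{X_r}(\bar\zeta))^*v$. By \eqref{hsum}, its coefficient of $\zeta^{-k}$ has depth at least $k$. So $\delta_r\le k_r$, and the coefficient of $\zeta^{-k_r}$ involves only the simple root components of $X_r$. We may thus assume that $X_r$ has no other components. Then the coefficient of $\zeta^{-k}$ has depth exactly $k$.

By \eqref{hX}, $\psi(H+X_r^*/\zeta)w=\chi(H)w$. So $X_r^*$ annihilates the leading coefficient $w_*$ of $w$. The line $\C w_*=\lim_{\zeta\to0}\C w(\zeta)$ lies in the closed orbit $G_r\cdot\C v$. Its stabilizer is therefore a parabolic subalgebra containing $X_r^*$. But $X_r^*$ is a principal nilpotent, so it lies in only one Borel subalgebra (\cite{Ko}), the negative one. Hence $w_*$ is a lowest weight vector, which proves the claim.

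A positive root $\alpha$ belongs to $\Delta_r$ for exactly $\alpha(H)-1$ values of $r$. So Proposition \ref{sign} gives the first formula. If $U$ is simple, the map $H\mapsto\sum_{\alpha>0}\alpha(H)\alpha^\vee$ commutes with the Weyl group, and its trace is the number of roots. It is therefore multiplication by $\ell$.
\end{proof}

So the generic solution leaving a regular geodesic is homoclinic in $G_2$, $F_4$, $E_6$ and $E_8$. It ends at $-\g$ in $SU(2k)$, and at $\g(x+\pi)$ in $SU(2k+1)$. For an arbitrary symmetric space and geodesic we have the following criterion.

\begin{prop}\label{exist}
If $R(\cdot,\g')\g'$ has an eigenvalue greater than $1$, then there is a non-stationary wave map into $N$ homoclinic to $\g$.
\end{prop}

\begin{proof}
On $\fp$ the curvature operator is $\frac14{\rm ad}(H)^2$. So the eigenvalue is $p^2/4$ for an integer $p\ge3$, and some restricted root of $\fk+i\fp$ takes the value $p$ on $H$. A suitably scaled root vector $e$ defines a homomorphism $\psi:SU(2)\to U$ whose differential sends the matrix unit $E_{12}$ to $e$, with $\psi(\bar k)=\sigma(\psi(k))$. Take $X_{1/p}=e$, $X_{1-1/p}=-e$, and all other $X_r=0$. Then $X\in\cx_\sigma$.

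Let $s'$ be the solution in $U(2)$ defined in the same way from $\diag(p,0)$ and $\pm E_{12}$. Its loops have determinant one, because the matrices \eqref{hsum} do. By Lemma \ref{fact}, $s_X(0,t)=\psi(s'(0,t))$. By Proposition \ref{dagger}, $s'(0,t)$ lies in the $2$-sphere of symmetric matrices in $SU(2)$. By Proposition \ref{sign} it tends to $\I$ at both ends. So $t\mapsto s_X(0,t)$ is a contractible loop in $N_\sigma$, and its lift to $N$ is closed. Thus $\g_Y(0)=\g(0)$, and $\g_Y=\g$ by Theorem \ref{main}(2).
\end{proof}

\begin{eg}{\bf Wave maps into $S^d$}\par
Choose anticommuting skew-Hermitian matrices $e_0,e_1,\dots,e_{d'}$ with square $-\I$, where $d'=\max(d,4)$. Let $\fu$ be spanned by the $e_i$ and $e_ie_j$ with $1\le i,j\le d$, $i\neq j$. Let $\sigma$ be conjugation by $e_0$. Then $N=N_\sigma$ is the unit sphere in the real span of $\I,e_1,\dots,e_d$. The solution $s_X$ does not change when we regard $S^d$ as a great sphere in $S^{d'}$, so we may assume $d\ge4$.

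Let $\g(x)=e^{mxe_1}$ with $m\ge1$. The elements of $\cn_\g$ are
$$Y=\sum_{|j|<m}w_je^{ijx},\qquad w_j\in\C e_2+\cdots+\C e_d,\qquad w_{-j}=\bar w_j,$$
where the bar conjugates the coefficients. Call $w$ {\it null\/} if $w\ne0$ and $w\cdot w=0$. We claim that
\begin{equation}\label{sphere}
\g_Y=(-1)^{k_0+k}\,\g,
\end{equation}
where $k$ is the number of $j>0$ with $w_j$ null, and $k_0$ is $0$ if $w_0=0$ and $1$ otherwise.

Here $H=ime_1$ has eigenvalues $\pm m$, and each $w_j$ exchanges the eigenspaces $V_\pm$. By \eqref{modes}, for $r=\frac{m+j}{2m}$ the matrix $X_r$ is a positive multiple of the block $w_j:V_-\to V_+$. So the $V_+$-part of $\L_r^+$ is
$$\co V_++\zeta^{-1}\co\,(V_+\cap\im w_j).$$
We have $w^2=-(w\cdot w)\I$, so $w$ is invertible if $w\cdot w\neq0$. If $w$ is null, then $w^2=0$, $w^*=-\bar w$, and $ww^*+w^*w$ is a positive scalar. In this case $\im w$ and $\im\bar w$ are orthogonal complements, and they depend continuously on $w$.

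The point $c_X\in S^d$ commutes with $e_1$. So it has the form $e^{\theta e_1}$, and it is determined by the scalar by which it acts on $V_+$. The determinant of $g_{\L^+}$ on $V_+$ is a product of powers of the $b_r$, so $\det(c_X|_{V_+})=\pm1$. Thus $c_X$ lies in a finite set. It varies continuously as the null coefficients move in the set of null vectors, which is connected for $d\ge4$. We may therefore assume that all null $w_j$ with $j>0$ equal one vector $w$.

Let $\varpi$ be the Hermitian projection of $V_+$ onto $V_+\cap\im w$. Then $g_{\L^+}|_{V_+}$ is a product of commuting factors. There is one factor $b_r^{-1}\varpi+b_{1-r}^{-1}\varpi^\perp$ for each null $w_j$ with $j>0$, and one factor $b_r^{-1}$ for each invertible $w_j$ with $|j|<m$. Every factor equals $-\I$ at $\l=-1$. The invertible $w_j$ with $j\ne0$ come in pairs, and $w_0$ is real. This proves \eqref{sphere}.

For $S^2$ there are no null vectors. By Theorem \ref{rankone}, the smooth wave maps that tend pointwise to $\g$ as $t\to-\infty$ form a copy of $\R^{2m-1}$, and the homoclinic ones form the hyperplane $w_0=0$. The case $m=1$ shows that the bound in Proposition \ref{exist} cannot be lowered.
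\end{eg}

\begin{eg}{\bf Wave maps into $\C P^d$}\par
For a unit vector $q\in\C^{d+1}$ let $S_q=\I-2qq^*$. Take $U=U(d+1)$ and let $\sigma$ be conjugation by $S_o$. Then $\iota([q])=S_qS_o$ is an embedding. If $\g$ is the $m$-fold cover of a prime geodesic, then $H=m(v_+v_+^*-v_-v_-^*)$ with $v_\pm$ orthonormal and $S_ov_+=v_-$. The elements of $\cx_\sigma$ are
$$X_r=v_+u_r^*+u_{1-r}v_-^*+\beta_r\,v_+v_-^*,\qquad r=\frac j{2m},\quad 0<j<2m,$$
where $u_r\in\ker H$, $u_r=0$ for odd $j$, and $\beta_{1-r}=\bar\beta_r$. By \eqref{hsum},
$$v_+^*h_{X_r}=v_+^*+\frac{2u_r^*+\beta_rv_-^*}{2m\zeta}+\frac{u_r^*u_{1-r}}{2m^2\zeta^2}\,v_-^*.$$
Let $k$ be the number of $r$ for which $u_r^*u_{1-r}=0$ and $(u_r,\beta_r)\ne(0,0)$. Proposition \ref{sign} gives $c_Xv_+=(-1)^kv_+$.

Write $c_X=S_qS_o$. Since $c_X$ commutes with $a$, the reflection $S_q$ anticommutes with $a$, that is, $a=qq^*a+aqq^*$. This forces $q\in\im a$ and $q^*aq=0$, so $[q]$ lies on $\g$. It follows that
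$$\g_Y(x)=\g(x+k\pi/m).$$
So $s_Y$ is homoclinic exactly when $k$ is even.
\end{eg}

\end{document}
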